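# Conserved Currents and the Fine Structure of the Cardy Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count operators of a unitary 2d CFT in narrow windows at high energy. For all operators, we find the optimal bounds on the order-one term of the microcanonical entropy at every window width. For Virasoro primaries of a given spin, we double the known resolution of the Cardy formula. At this resolution a new universal oscillating term appears, whose amplitude $\sigma\in[0,1]$ is fixed by the number of conserved currents. The asymptotic spacing at fixed spin is then at most $1+\frac2\pi\arcsin\sigma$, in place of the known bound 2. Level-one WZW models saturate the resulting inequalities. With a twist gap, we improve the bound on the spacing of primaries from $\Delta^{-1/4+\epsilon}$ to $O(\Delta^{-1/2})$, with an explicit constant.

## 1. Introduction

A smooth density can describe a discrete spectrum only down to some resolution. For the Cardy formula [2], this was made quantitative by Mukhametzhanov and Zhiboedov [1]. Let $N(\Delta,\delta)$ count the operators with dimension in $(\Delta-\delta,\Delta+\delta]$, and write the microcanonical entropy as

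$$\log N(\Delta,\delta)=\log\big(2\delta\rho_0(\Delta)\big)+s(\delta,\Delta),\qquad \rho_0(\Delta)=\Big(\frac{c}{48\Delta^3}\Big)^{1/4}e^{2\pi\sqrt{c\Delta/3}}.\tag{1.1}$$

They proved that $s$ stays bounded as $\Delta\to\infty$ when $\delta>\sqrt3/\pi$. They also bounded the asymptotic spacing of Virasoro primaries by $2\sqrt3/\pi$. Their method tests the spectrum against functions whose Fourier transform is supported in $|t|<2\pi$.

The test functions were later optimized [3,4]. This gave the bounds $2\delta\pm1$ on $N/\rho_0$, with a refinement for $2\delta\notin\mathbb Z$, and the spacing 1. At fixed spin the method reaches only $|t|\le\pi$, and gives $2\delta\pm2$ and the spacing 2 [4].

Further progress needs new information about the spectrum. For all operators we obtain it from descendants. For primaries we apply modular invariance to Gaussian wave packets in the Liouville momentum. These let us determine the fixed-spin spectrum in the whole band $|t|<2\pi$.

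### 1.1. Review of the Results

We consider unitary CFTs with $c_L=c_R=c$, a unique vacuum, a discrete spectrum, integer spins $J=h-\bar h$, and a convergent, modular invariant partition function.

• We begin with all operators, primaries and descendants.

**Theorem 1.** *For fixed $\delta>0$ and $\Delta\to\infty$,*

$$\lfloor2\delta\rfloor-O(\Delta^{-1/4})\le\frac{N(\Delta,\delta)}{\rho_0(\Delta)}\le\lceil2\delta\rceil+O(\Delta^{-1/4}).\tag{1.2}$$

*For every $\delta$, both constants are attained in any CFT with integer dimensions.*

The optimal bounds on $s(\delta,\Delta)$ are therefore $\log\frac{\lfloor2\delta\rfloor}{2\delta}$ and $\log\frac{\lceil2\delta\rceil}{2\delta}$. In particular $s\to0$ when $2\delta$ is an integer.

• Our main result concerns Virasoro primaries of spin $J$, for $c>1$. Set $A=a^2=\frac{c-1}{24}$ with $a>0$, and

$$P=\sqrt{\tfrac{\Delta+J}2-A},\qquad \bar P=\sqrt{\tfrac{\Delta-J}2-A},\qquad \rho_J(\Delta)=\frac{e^{4\pi a(P+\bar P)}}{4P\bar P},\qquad y_0=\Delta-J-\frac c4 .$$

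The conserved currents enter through one number,

$$\sigma=\lim_{\beta\to0}e^{-\pi^2c/6\beta}\,{\rm Tr}_{\bar h=0}\,e^{-\beta L_0}.\tag{1.3}$$

This limit exists and is the same for left and right movers [9]. In a rational CFT it is the entry $S_{00}$ of the modular matrix of the full chiral algebra. It vanishes when there is a twist gap.

We take the limit

$$\Delta\to\infty,\qquad |J|\le\Delta-\log\Delta ,\tag{1.4}$$

in which $J$ may be fixed or may grow. Give each spin-$J$ primary $\mathcal O$ the mass $1/\rho_J(\Delta)$ and place it at

$$y=\Delta_{\mathcal O}-J-\tfrac c4-2\lfloor y_0/2\rfloor .$$

A *profile* is a limit point of these measures, tested against continuous functions of compact support. A continuous function $\phi$ is *admissible* if $\phi=O(y^{-2})$ and $\int\phi(y)e^{ity}dy=0$ for $|t|\ge2\pi$.

**Theorem 2.** *Every sequence (1.4) has a subsequence converging to a profile. For every profile $m$ and every admissible $\phi$,*

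$$\int\phi\,dm=\int\phi(y)\,\big(1+2\sigma\cos\pi y\big)\,dy .\tag{1.5}$$

No twist gap or rationality is assumed. At this resolution, the Cardy density is multiplied by $1+2\sigma(-1)^J\cos\pi(\Delta-\frac c4)$.

• Theorem 2 bounds the number $N_J(\Delta,\delta)$ of spin-$J$ primaries in a window. For $\sigma<1$ define

$$\vartheta(y)=\arctan\frac{\sigma\sin\pi y}{1-\sigma\cos\pi y},\qquad\lambda(y)=\frac{1-\sigma^2}{1-\sigma\cos\pi y},\qquad Y(y)=y+\big(2-\lambda(y)\big)\frac{\vartheta(y)}\pi .$$

**Theorem 3.** *Let $\sigma<1$, fix $\delta\ge0$, and put $y_\pm=y_0\pm\delta$. In the limit (1.4), with or without the endpoints of the window,*

$$\left|\frac{N_J(\Delta,\delta)}{\rho_J(\Delta)}-\big[Y(y_+)-Y(y_-)\big]\right|\le\frac{\lambda(y_+)+\lambda(y_-)}2+o(1).\tag{1.6}$$

*For every $\sigma$, the degeneracy of a level is at most $(1+\sigma+o(1))\rho_J$, and consecutive spin-$J$ primaries obey*

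$$\limsup\,(\Delta_{n+1,J}-\Delta_{n,J})\le1+\frac2\pi\arcsin\sigma .\tag{1.7}$$

Since $|Y-y|+\lambda/2<1$, the bounds (1.6) lie strictly inside $2\delta\pm2$. For $\sigma=0$ they read $2\delta\pm1$ and the spacing is at most 1. What was known after summing over spins then holds for each spin separately.

• A twist gap gives a finer resolution at large spin. Suppose every primary other than the vacuum has $h,\bar h\ge h_*$, where $0<h_*\le A$. Define

$$\gamma=\min\Big(\tfrac12,\,1-\sqrt{1-h_*/A}\Big),\qquad \tilde\rho_J=\frac{e^{4\pi a\sqrt J}}{2\bar P\sqrt J}\Big[\cosh(4\pi a\bar P)-\cosh\big(4\pi\sqrt{A-1}\,\bar P\big)\Big].$$

**Theorem 4.** *Let $J\to\infty$ with $\bar P$ in a compact subset of $(0,\infty)$ and $\delta=O(J^{-1/2})$. Then*

$$\left|\frac{N_J(\Delta,\delta)}{\tilde\rho_J}-2\delta\right|\le\frac{2\bar P/\gamma+o(1)}{\sqrt J}.\tag{1.8}$$

*Consequently the primaries of all spins together obey*

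$$\limsup\sqrt{\Delta_n}\,(\Delta_{n+1}-\Delta_n)\le\sqrt2/\gamma .\tag{1.9}$$

*For $0<\gamma'<\gamma$ and $\kappa>0$, the number of spin-$J$ primaries with $\bar h\le A-\kappa^2$ is $O\big(e^{4\pi(a-\gamma'\kappa)\sqrt J}\big)$.*

### 1.2. Related Works

The closest earlier results are those of Mukhametzhanov and Pal [4]. They note that band-limited functions cannot reach the constants in (1.2) when $2\delta\notin\mathbb Z$, and leave open whether their own bounds are attained there. Theorem 1 settles this for CFT spectra. Unlike [4] it uses descendants, through a monotonicity argument of a classical kind [13]. The fixed-spin bounds of [4] correspond to (1.5) for functions of bandwidth $\pi$, which do not see $\sigma$.

Tauberian estimates with spin were also developed in [5,6]. With a twist gap, Pal, Qiao and van Rees [7] established the density $\tilde\rho_J$ in windows of width $J^{-1/4+\epsilon}$ and asked whether this rate can be improved. The same exponent appears in [8]. Theorem 4 improves it. It also shows that the suppression below threshold, found in [7], is exponential in $\sqrt J$.

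Hao and Yu [9, Proposition 2.3] proved the existence and left-right equality of (1.3), which they call $d_\infty$. Lemma 2 below is a variant of their result. For rational theories, the amplitude and phase in (1.5) reproduce the Gauss–Milgram formula $\sum_iS_{0i}^2e^{2\pi ih_i}=S_{00}e^{2\pi ic/8}$, reviewed in [11]. The view of the $S$-transformation as a Fourier transform is explained in [10]. Appendix B is a special case of a construction of Holt and Vaaler [12].

## 2. Setup

Take $c>1$ and write $h=A+p^2$ with $p\in[0,\infty)\cup i[0,a]$. We regard even functions of $p$ as functions of $h$. Constants $C$ may depend on the theory and on parameters held fixed.

The Virasoro characters are $q^{h-A}/\eta$ for $h>0$ and $(1-q)q^{-A}/\eta$ for $h=0$. Accordingly, let $e_h=\delta_h$ for $h>0$ and $e_0=\delta_0-\delta_1$, and define the signed measure

$$\mu=\sum_{\rm primaries}e_h\otimes e_{\bar h}.$$

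A *packet* is a multiple of $f(p)=e^{-2\pi zp^2}\cosh(4\pi up)$, with ${\rm Re}\,z>0$ and $u\in\mathbb C$. Its transform is again a packet:

$$\hat f(k)=\sqrt2\int_{\mathbb R}f(p)e^{4\pi ipk}dp=z^{-1/2}e^{2\pi(u^2-k^2)/z}\cos(4\pi uk/z).$$

For any two packets,

$$\int f_1\otimes f_2\,d\mu=\int\hat f_1\otimes\hat f_2\,d\mu .\tag{2.1}$$

At $u_1=u_2=0$ this is modular invariance, continued to independent $z_1,z_2$. Both sides converge locally uniformly, are even and entire in each $u_i$, and solve $\partial_{u_i}^2=-8\pi\partial_{z_i}$. Hence all their Taylor coefficients in $u_1,u_2$ agree.

Let $\mathsf Sf=\hat f$ and $\mathsf Tf=e^{-2\pi ip^2}f$. On packets,

$$\mathsf S^2=1,\qquad \mathsf{STST}=e^{-i\pi/4}\,\mathsf T^{-1}\mathsf S .\tag{2.2}$$

Both sides of the second identity send $e^{-2\pi zp^2}$ to $e^{-i\pi/4}z^{-1/2}e^{-2\pi(1/z-i)p^2}$, and the same Taylor argument extends it to $u\ne0$.

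Our main packet is $G_{P,x}(p)=g(p)+g(-p)$, where

$$g(p)=e^{-2\pi(p-P)^2-2\pi ix(p^2-P^2)},\qquad \hat g(k)=\frac1{\sqrt{1+ix}}\exp\Big[4\pi iPk-\frac{2\pi(k-xP)^2}{1+ix}\Big].$$

For $|x|\le2$, taking absolute values gives

$$|\hat G_{P,x}(k)|\le2e^{-(k-|x|P)^2}\ \ (k\ge0),\qquad|\hat G_{P,x}(i\kappa)|\le Ce^{4\pi\kappa P-x^2P^2/2}\ \ (0\le\kappa\le a).\tag{2.3}$$

For fixed $\zeta$ and $P\to\infty$, with $h=A+k^2$,

$$e^{-4\pi aP}\hat G_{P,\zeta/P}(k)\to V(\zeta)\,\mathbf 1_{h=0},\qquad V(\zeta)=e^{2\pi(a-i\zeta)^2},\qquad\int V\,d\zeta=\frac1{\sqrt2}.\tag{2.4}$$

By (2.3), the left side of this limit is bounded by $C_\zeta\, e^{-h/2}e^{-4\pi P(a-{\rm Im}\,k)}$.

## 3. Bounds on Heavy Operators

Divide the $h$ axis into cells $I_0=\{h\le A+1\}$ and $I_n=\{n<p\le n+1\}$ for $n\ge1$.

**Lemma 1.** *The number of primaries in $I_n\times I_{\bar n}$ is at most $Ce^{4\pi a(n+\bar n)}$. The same bound holds for $|\mu|$.*

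*Proof.* The function $G_{n,0}$ is positive for real $p$. It is at least $e^{-2\pi}$ on $I_n$ when $n\ge1$, and it is bounded on $I_0$ uniformly in $n$. Put $f_n=G_{n,0}+C_0e^{-2\pi p^2}$. For large $C_0$, independent of $n$, the number $\int f_n\,de_h$ is positive for all $h\ge0$ and at least $e^{-2\pi}$ on $I_n$. Moreover

$$|\hat f_n(k)|=|2\cos(4\pi nk)+C_0|\,e^{-2\pi k^2}\le Ce^{4\pi an}e^{-2\pi k^2}.$$

Applying (2.1) to $f_n\otimes f_{\bar n}$ gives the first claim. The second follows because $h=0$ and $h=1$ lie in the same cell. ∎

Lemma 1 is used together with the following consequence of (2.3), valid for $|x|\le2$:

$$\sum_ne^{4\pi an}\sup_{I_n}|\hat G_{P,x}|\le Ce^{4\pi aP}M_P(x),\qquad M_P(x)=e^{-P^2x^2/2}+e^{-4\pi aP(1-|x|)}.\tag{3.1}$$

We also need to control heavy operators of very small twist. Let $\mu_L$ and $\mu_R$ be the restrictions of $\mu$ to $\bar h=0$ and to $h=0$. Both are supported on integer weights. The next lemma is proved in Appendix A.

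**Lemma 2.** *The limit (1.3) exists and is the same on both sides. Furthermore:*

*(i) There is a signed measure $\tilde\nu$ on $h\ge0$ with $\tilde\nu(\{0\})=\sigma$ and $|\tilde\nu|(I_n)\le Ce^{4\pi an}$, such that $\int f\,d\mu_R=\int\hat f\,d\tilde\nu$ for all packets.*

*(ii) If $Q\to\infty$ and $\epsilon\to0$ with $B$ fixed, the number of primaries with $0<h\le\epsilon$ and $|\bar p-Q|\le B$ is $o(e^{4\pi aQ})$.*

## 4. Local Bound on the Number of Operators

Here we prove Theorem 1, for any $c>0$. We use the theorem of [1, Section 5]: the number of operators of dimension at most $\Delta$ is

$$F(\Delta)=\frac1{2\pi}\Big(\frac3{c\Delta}\Big)^{1/4}e^{2\pi\sqrt{c\Delta/3}}+O(\rho_0(\Delta)).$$

Let $k=\lfloor\Delta^{1/4}\rfloor$. On $[\Delta-k,\Delta+k]$ the main term has derivative $\rho_0(\Delta)[1+O(\Delta^{-1/4})]$. Therefore

$$\pm\big[F(\Delta\pm k)-F(\Delta)\big]=k\rho_0(\Delta)\big[1+O(\Delta^{-1/4})\big].\tag{4.1}$$

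A state $v$ of dimension $\Delta'>0$ satisfies

$$\|(L_{-1}+\bar L_{-1})v\|^2=\|(L_1+\bar L_1)v\|^2+2\Delta'\|v\|^2 .$$

So $L_{-1}+\bar L_{-1}$ maps dimension $\Delta'$ injectively to dimension $\Delta'+1$. The count in a unit window of positive dimensions thus cannot decrease when the window moves up by 1, and

$$\frac{F(\Delta)-F(\Delta-k)}k\le F(\Delta)-F(\Delta-1)\le\frac{F(\Delta+k)-F(\Delta)}k .$$

By (4.1), every half-open unit window holds $\rho_0[1+O(\Delta^{-1/4})]$ operators. A window of width $2\delta$ contains $\lfloor2\delta\rfloor$ disjoint unit windows and is covered by $\lceil2\delta\rceil$ of them. This proves (1.2).

If all dimensions are integers, as in the $(E_8)_1$ model, each large integer has degeneracy $\rho_0[1+o(1)]$. Sliding the window then attains both constants. ∎

## 5. Proof of the Main Theorem

We now prove Theorem 2. Exchanging left and right shifts $y_0$ by the even integer $2J$, so we may take $J\ge0$. Then $P\ge\bar P\to\infty$. Define

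$$W(x,\bar x)=e^{-4\pi a(P+\bar P)}\int G_{P,x}\otimes G_{\bar P,\bar x}\,d\mu .$$

Since the spins and $P^2-\bar P^2=J$ are integers, and $\mu$ is real,

$$W(x+1,\bar x-1)=W(x,\bar x),\qquad W(-x,-\bar x)=W(x,\bar x)^* .\tag{5.1}$$

Passing to the dual channel by (2.1), and using Lemma 1 and (3.1), we get

$$|W(x,\bar x)|\le CM_P(x)M_{\bar P}(\bar x),\qquad|x|,|\bar x|\le2 .\tag{5.2}$$

The exponential growth on the right is linear in $|x|$ and $|\bar x|$, whereas the canonical estimate of [1,4] is quadratic. This is what widens the band.

### 5.1. Location of the peaks

Fix $0<\alpha\le\frac14$, assume $|x+\bar x|\le2-3\alpha$, and put $E=e^{-4\pi a\alpha P}$. We claim that for some $b>0$,

$$|W|\le\begin{cases}CE,&\alpha\le x\le1-\alpha,\\[2pt] CE+C\sum_{j=0,\pm1}e^{-b(P|x|+\bar P|\bar x-j|)},&|x|\le\alpha .\end{cases}\tag{5.3}$$

In the first case, (5.1) lets us assume $x+\bar x\ge0$, so that $\bar x>-1$. Then $M_P(x)\le Ce^{4\pi aP(x-1)}$ and $M_{\bar P}(\bar x)\le2e^{4\pi aP\max(0,\bar x-1)}$. The claim follows from $\max(x-1,\,x+\bar x-2)\le-\alpha$.

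In the second case $|\bar x|\le2-2\alpha$, so $M_{\bar P}(\bar x)\le2e^{4\pi aP(1-2\alpha)}$. With $\zeta=Px$, (5.2) gives

$$|W|\le CE+Ce^{-\zeta^2/2}M_{\bar P}(\bar x).$$

This suffices for $|\bar x|\le1$. By (5.1) it remains to treat $\bar x=1+\xi/\bar P$ with $0<\xi\le(1-2\alpha)\bar P$. We apply (5.2) both at $(x,\bar x)$ and at the equivalent point $(x+1,\bar x-1)$. Using $\bar P-\xi\ge2\alpha\xi$ at the latter, we find

$$|W|\le CE+Ce^{-\zeta^2/2+4\pi a\xi},\qquad|W|\le Ce^{4\pi a|\zeta|-8\pi a\alpha\xi}.$$

The smaller of these two exponentials is at most their geometric mean with weights $\alpha$ and $1-\alpha$. Hence

$$|W|\le CE+C\exp\big[-\tfrac\alpha2\zeta^2+4\pi a|\zeta|-4\pi a\alpha(1-2\alpha)\xi\big],$$

which completes the proof of (5.3).

### 5.2. Height of the peaks

Fix $\zeta$ and $\xi$. Equations (2.1) and (2.4), with dominated convergence and uniqueness of the vacuum, give

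$$W(\zeta/P,\xi/\bar P)\to V(\zeta)V(\xi).\tag{5.4}$$

For the other two peaks we claim

$$W(\zeta/P,\pm1+\xi/\bar P)=\sigma e^{\pm i\pi y_0}V(\zeta)V(\xi)+o(1).\tag{5.5}$$

By (5.1) the upper sign suffices. Put $\bar x=1+\xi/\bar P$, and split the dual channel according to the left weight $h$.

*Terms with $h>P^{-1/2}$.* The bound after (2.4) makes the normalized left factor at most $C_\zeta e^{-h/2}e^{-2\pi\sqrt P/a}$. Since $M_{\bar P}(\bar x)=O(1)$, Lemma 1 shows that these terms sum to $o(1)$.

*Terms with $0<h\le P^{-1/2}$.* The normalized left factor is bounded. By (2.3) and Lemma 2(ii), the terms whose right momentum is within $B$ of $\bar P$ sum to $o(1)$. By (2.3) and Lemma 1, the others contribute at most

$$C\sum_{|n|\ge B-2}e^{4\pi an-(n-\xi)^2/2}+o(1).$$

This is arbitrarily small for large $B$.

*Terms with $h=0$.* These are the currents, and the normalized left factor tends to $V(\zeta)$. Write $G=G_{\bar P,\xi/\bar P}$, so that $G_{\bar P,\bar x}=e^{2\pi i\bar P^2}\mathsf TG$. On integer weights $\mathsf T$ is the constant $e^{2\pi iA}$. Lemma 2(i) and (2.2) therefore give

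$$\int\mathsf{ST}G\,d\mu_R=e^{-2\pi iA}\int\mathsf{TST}G\,d\mu_R=e^{-2\pi iA}\int\mathsf{STST}G\,d\tilde\nu=e^{-2\pi iA-i\pi/4}\int e^{2\pi ik^2}\hat G\,d\tilde\nu .$$

After division by $e^{4\pi a\bar P}$, (2.4) leaves only the atom of $\tilde\nu$ at $k^2=-A$, whose mass is $\sigma$. The total phase is

$$2\pi\bar P^2-4\pi A-\frac\pi4=\pi\Big(\Delta-J-\frac c4\Big)=\pi y_0 .$$

This proves (5.5).

### 5.3. Projection to one spin

Let $\phi(u)=\int\tilde\phi(w)e^{-i\pi wu}dw$ be $O(u^{-2})$, with $\tilde\phi$ supported in $|w|\le2-3\alpha$. Integration over one period in $x$ selects spin $J$:

$$4P\bar P\int dw\,\tilde\phi(w)\int_{-\alpha}^{1-\alpha}dx\,W(x,w-x)=\frac1{\rho_J}\int_{h-\bar h=J}G_{P,0}(p)\,G_{\bar P,0}(\bar p)\,\phi(h+\bar h-\Delta)\,d\mu .\tag{5.6}$$

On the left, the terms $E$ in (5.3) are negligible because $P\bar PE\to0$. Near each peak $P\bar P\,dx\,dw=d\zeta\,d\xi$, and (5.3) justifies dominated convergence. By (5.4) and (5.5), the left side equals, up to $o(1)$,

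$$2\big[\tilde\phi(0)+\sigma e^{i\pi y_0}\tilde\phi(1)+\sigma e^{-i\pi y_0}\tilde\phi(-1)\big]=\int\phi(u)\big[1+2\sigma\cos\pi(y_0+u)\big]du .\tag{5.7}$$

On the right, Lemma 1 bounds the terms with $\bar h\in I_0$ by $CPe^{-2\pi(\bar P-1)^2}\sup|\phi|$. This tends to zero by (1.4). The remaining terms form a positive measure on spin-$J$ primaries. Its weight $G_{P,0}G_{\bar P,0}$ tends to 1 uniformly for bounded $u=\Delta_{\mathcal O}-\Delta$.

This measure has uniformly bounded mass in all unit intervals. To see this, choose $\phi\ge\mathbf 1_{[0,1]}$. Translating $\phi$ changes $\tilde\phi$ only by a phase, so (5.3) bounds (5.6) uniformly over translations.

Profiles therefore exist along subsequences and have the same uniform bound. The decay $\phi=O(u^{-2})$ lets us pass to the limit in (5.6), along a subsequence on which $y_0$ converges mod 2. This gives (1.5) for bandwidths below $2\pi$. For a general admissible $\phi$, apply the result to $\phi((1-\epsilon)y)$ and let $\epsilon\to0$ by dominated convergence. ∎

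## 6. Virasoro Primaries of Fixed Spin

We now deduce Theorem 3. Since every sequence has a convergent subsequence, it is enough to prove the bounds for each profile $m$. We need upper bounds on closed intervals and lower bounds on open ones.

Let $\chi\ge0$ be a Schwartz function of bandwidth below $\pi$. Then (1.5) gives

$$\int\chi(y)(1-\cos\pi y)\,dm=(1-\sigma)\int\chi\,dy ,$$

so $\sigma\le1$. If $\sigma=1$, then $m$ is supported on $2\mathbb Z$. Translates of $[\sin(\pi y/2)/(\pi y/2)]^2$ show that each atom has mass 2, which proves the theorem in that case.

Now let $\sigma<1$. For a point $y_1$, abbreviate $\lambda=\lambda(y_1)$, $\vartheta=\vartheta(y_1)$ and $\ell=1+2\vartheta/\pi\in(0,2)$. The *comb through $y_1$* is

$$m_1=\sum_{n\in\mathbb Z}\big[\lambda\,\delta_{y_1+2n}+(2-\lambda)\,\delta_{y_1+\ell+2n}\big].$$

The definitions give $1-\sigma e^{-i\pi y_1}=(2-\lambda)\cos\vartheta\,e^{i\vartheta}$, and hence

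$$\lambda e^{i\pi y_1}+(2-\lambda)e^{i\pi(y_1+\ell)}=2\sigma .$$

By Poisson summation $m_1$ satisfies (1.5). We may therefore compute $\int\phi\,dm$, for admissible $\phi$, on any comb we like.

Consider

$$D(v)=\left[\frac{\sin(\pi v/2)\,\sin(\pi(\ell-v)/2)}{(\pi v/2)\,\sin(\pi\ell/2)}\right]^2.\tag{6.1}$$

The function $D_1(y)=D(y-y_1)$ is admissible. It equals 1 at $y_1$ and vanishes on the rest of the comb, so $\int D_1\,dm=\lambda(y_1)$. Appendix B constructs an entire function $U_1$ of exponential type at most $2\pi$ with

$$U_1\le\mathbf 1_{y>y_1}\le\mathbf 1_{y\ge y_1}\le U_1+D_1 .\tag{6.2}$$

In particular $U_1=\mathbf 1_{y>y_1}$ on the comb.

Let $n_1$ be the primitive of $m_1$ for which $n_1(y)-y$ has mean zero. With $\psi(t)=\frac12-t+\lfloor t\rfloor$,

$$n_1(y)=y+\lambda\,\psi\Big(\frac{y-y_1}2\Big)+(2-\lambda)\,\psi\Big(\frac{y-y_1-\ell}2\Big),\qquad n_1(y_1)=Y(y_1)+\frac\lambda2 .$$

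Fix a smooth step $H$ from 0 to 1 whose derivative is even, Schwartz and of bandwidth below $\pi$. Then $\int H'n_1\,dy=0$, and $U_1-H$ is admissible by the Paley–Wiener theorem. Evaluating on the comb and integrating by parts,

$$\int(U_1-H)\,dm=\int(\mathbf 1_{y>y_1}-H)\,dn_1=-Y(y_1)-\frac{\lambda(y_1)}2 .\tag{6.3}$$

Repeat the construction at a point $y_2\ge y_1$. By (6.2),

$$U_1-U_2-D_2\le\mathbf 1_{(y_1,y_2)}\le\mathbf 1_{[y_1,y_2]}\le U_1+D_1-U_2 .$$

Integrating against $m$ and using (6.3) gives (1.6). Its case $\delta=0$ bounds the degeneracies, because $\lambda\le1+\sigma$.

For the spacing, take $\phi(y_1+v)=D(v)\,v/(\ell-v)$. This is admissible and vanishes on the comb, so $\int\phi\,dm=0$. Outside $[y_1,y_1+\ell]$ it is strictly negative except on the comb. If $m$ gave this interval no mass, it would be supported on the comb. Then $m(\{y_1\})=\int D_1\,dm>0$, a contradiction. Thus every interval $[y_1,y_1+\ell]$ has positive mass. Since $\max\vartheta=\arcsin\sigma$, this proves (1.7). ∎

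## 7. Large Spin

We prove Theorem 4. Put $Q=\sqrt J$. For large $J$, define a positive measure on the right momenta of spin-$J$ primaries, and its transform:

$$\omega=\sqrt2\,Qe^{-4\pi aQ}\sum_{{\rm spin}\ J}G_{Q,0}(p)\,e^{-2\pi\bar p^2}\,\delta_{\bar p},\qquad\Sigma(K)=\int\cos(4\pi K\bar p)\,d\omega .$$

Let $f_{x,K}(\bar p)=e^{-2\pi(1-ix)\bar p^2}\cos(4\pi K\bar p)$. Projecting on spin $J$ and using (2.1),

$$\Sigma(K)=\sqrt2\,Qe^{-4\pi aQ}\int_{-1/2}^{1/2}dx\int\hat G_{Q,x}\otimes\hat f_{x,K}\,d\mu,\qquad\hat f_{x,K}(k)=\frac{\sum_\pm e^{-2\pi(k\pm K)^2/(1-ix)}}{2\sqrt{1-ix}}.$$

We have $|\hat f_{x,K}(k)|\le e^{-(k-|K|)^2}$ for $k\ge0$, and $|\hat f_{x,K}|\le Ce^{-K^2/2}$ on $I_0$.

Dual primaries other than the vacuum have ${\rm Im}\,k\le(1-\gamma)a$, and $|x|\le\frac12\le1-\gamma$. By (2.3) and Lemma 1, they contribute $O\big(Qe^{4\pi a(|K|-\gamma Q)}\big)$ to $\Sigma(K)$.

For the dual vacuum $e_0\otimes e_0$, substitute $x=\zeta/Q$. By (2.3) and (2.4), its contribution is bounded by $Ce^{-K^2/2}$ and converges to

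$$R(K)=\int\hat f_{0,K}\,de_0=\frac12\int_{\mathbb R}r(p)\cos(4\pi Kp)\,dp,$$

where $r(p)=2\sqrt2\,e^{-2\pi p^2}\big[\cosh(4\pi ap)-\cosh(4\pi\sqrt{A-1}\,p)\big]$. For fixed $0<\gamma'<\gamma$ we conclude that

$$\sup_{|K|\le\gamma'Q}|\Sigma(K)|=O(1),\qquad\int_{|K|\le\gamma'Q}|\Sigma-R|\,dK\to0 .\tag{7.1}$$

Operators below threshold have imaginary $\bar p$, and they enter $\Sigma$ with a positive sign. Therefore

$$\int\cosh(4\pi\gamma'Q\,{\rm Im}\,\bar p)\,d\omega\le\Sigma(\gamma'Q)+2\Sigma(0)=O(1).\tag{7.2}$$

Since $G_{Q,0}(p)\to1$ at bounded $\bar p$, this proves the last statement of the theorem.

Next let $\phi$ be Selberg's majorant or minorant of $\mathbf 1_{[-l,l]}$; see [4, Section 4]. It has the form $\phi(v)=\int_{-1}^1\tilde\phi(t)e^{2\pi itv}dt$ with $\tilde\phi(0)=2l\pm1$, and it is $O(v^{-2})$ on the real line. The Phragmén–Lindelöf principle then gives $|\phi(v)|\le C|v|^{-2}e^{2\pi|{\rm Im}\,v|}$. With $\Omega=2\gamma'Q$, (7.1) and Fourier inversion give, uniformly in $\bar P$,

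$$\Omega\int\sum_\pm\phi\big(\Omega(\pm\bar p-\bar P)\big)\,d\omega=4\int\tilde\phi\Big(\frac{2K}\Omega\Big)e^{-4\pi iK\bar P}\,\Sigma(K)\,dK=\tilde\phi(0)\,r(\bar P)+o(1).$$

By (7.2), imaginary $\bar p$ contribute $O(\Omega^{-1})$ to the left side. So does the term with $-\bar p$ for real $\bar p$. Hence

$$2l-1-o(1)\le\frac{\Omega}{r(\bar P)}\;\omega\big(|\bar p-\bar P|\le l/\Omega\big)\le2l+1+o(1).$$

This window corresponds to $\delta=4\bar Pl/\Omega+O(\Omega^{-2})$. Each primary in it has $\omega$-mass $\sqrt2\,Qe^{-4\pi aQ-2\pi\bar P^2}[1+o(1)]$. Letting $\gamma'\to\gamma$ gives (1.8). Uniformity for bounded $l$ follows from monotonicity in $l$.

Finally, given a large $\Delta$, choose $J$ so that $2\bar P^2\in[\epsilon,1+\epsilon)$. By (1.8), a window around $\Delta$ of width $\sqrt{2(1+2\epsilon)}/(\gamma\sqrt\Delta)$ is occupied. Sending $\epsilon\to0$ gives (1.9). ∎

## 8. Example: Level-One WZW Models

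For a simply laced algebra at level one, the current character is $\Theta/\eta^c$, where $\Theta$ is the theta function of the root lattice. Poisson summation gives $\sigma=d^{-1/2}$, with $d$ the determinant of the Cartan matrix. Since $y=2\bar h-c/4$ mod 2, the weights of the model fix the support of every profile.

| Model | $c$ | $\bar h$ mod 1 | $\sigma$ | $y$ mod 2 | $\lambda(y)$ |
|---|---|---|---|---|---|
| $(E_7)_1$ | 7 | $0,\ \frac34$ | $1/\sqrt2$ | $\frac14,\ \frac74$ | $1,\ 1$ |
| $(E_6)_1$ | 6 | $0,\ \frac23$ | $1/\sqrt3$ | $\frac12,\ \frac{11}6$ | $\frac23,\ \frac43$ |
| $SO(8)_1$ | 4 | $0,\ \frac12$ | $1/2$ | $1,\ 0$ | $\frac12,\ \frac32$ |

In each case the support is that of a comb, and (6.1) then forces the profile to equal the comb. Whenever both endpoints lie on it, the closed window saturates the upper bound in (1.6) and the open window saturates the lower bound.

The $E_7$ model has gaps of length $\frac32=1+\frac2\pi\arcsin\frac1{\sqrt2}$, so it saturates (1.7). The $SO(8)$ model saturates the degeneracy bound $1+\sigma=\frac32$. The $(E_8)_1$ model has $\sigma=1$ and spacing 2.

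At the other extreme, take a Narain theory whose purely left-moving momenta span a lattice of rank $r<c$. The expression in (1.3) is then $O(\beta^{(c-r)/2})$. So $\sigma=0$ and the spacing at each spin is at most 1, although there is no twist gap.

## 9. Discussion

For all operators, the range of the order-one term in the microcanonical entropy is now known at every window width. For primaries of a given spin, the high-energy spectrum in the band $|t|<2\pi$ depends on the theory only through $c$ and $\sigma$. The earlier fixed-spin bounds can be sharp only at $\sigma=1$. The new term alternates with $J$, which is why it does not appear in counts summed over spins.

Several questions remain open. We have not shown that (1.7) is attained for every $\sigma$, in particular for $\sigma=0$, and we have no rate of convergence in Theorem 2. We also do not know whether the exponent $\frac12$ in Theorem 4 is optimal. Theorems 2–4 use only torus data, so they apply to the modular invariant spectra with a twist gap constructed in [14]. Such constructions may be a way to test optimality.

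## Appendix A. The Current Constant

We prove Lemma 2. Define a positive measure on the $h$ axis by summing over primaries:

$$\nu_Q=e^{-4\pi aQ-2\pi A}\sum_{\bar p>1}G_{Q,0}(\bar p)\,\delta_h .$$

Lemma 1 gives $\nu_Q(I_n)\le Ce^{4\pi an}$. So any sequence $Q\to\infty$ has a subsequence along which $\nu_Q\to\nu$ and $\nu_Q(\{0\})\to s_0$. The same bound gives convergence against packets.

Apply (2.1) to $\hat f\otimes G_{Q,0}$ and divide by $e^{4\pi aQ}V(0)$. In the direct channel, the terms with $\bar h\in I_0$ disappear in the limit. In the dual channel, (2.4) selects $\bar h=0$. Therefore

$$\int f\,d\mu_L=\int\hat f\,d(\nu-s_0\delta_1).\tag{A.1}$$

First take $f=e^{-2\pi zp^2}$ with $z\to0$, and use $\eta(iz)\sim z^{-1/2}e^{-\pi/12z}$. This shows that the left-moving limit (1.3) exists and equals $\sigma_L=\nu(\{0\})$. Next take $f=G_{Q',0}$ with $Q'\to\infty$. By (2.4),

$$e^{-4\pi aQ'-2\pi A}\int G_{Q',0}\,d\mu_L\to\sigma_L .$$

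The same argument applies with left and right exchanged, and its last conclusion says that $s_0=\sigma_R$.

The mass of a compact set cannot drop in the limit, so $\sigma_R=s_0\le\nu(\{0\})=\sigma_L$. By symmetry $\sigma_L=\sigma_R$. Part (i) is now the mirror image of (A.1).

For fixed $\epsilon$ we also get

$$\limsup\nu_Q((0,\epsilon])\le\nu([0,\epsilon])-s_0=\nu((0,\epsilon]),$$

which vanishes as $\epsilon\to0$. The original sequence was arbitrary, and $G_{Q,0}\ge e^{-2\pi B^2}$ for $|\bar p-Q|\le B$. Part (ii) follows. ∎

## Appendix B. Approximation of the Step Function

For $\ell-2<{\rm Re}\,v<\ell$,

$$\frac{\pi v}{\sin(\pi v/2)}=\int_{\mathbb R}\frac{e^{vt}\,dt}{\cosh^2t},\qquad\frac{\pi}{2\sin(\pi(\ell-v)/2)}=\int_{\mathbb R}\frac{e^{(v-\ell)t}\,dt}{1+e^{-2t}} .$$

In this strip we therefore have $1/D(v)=\int e^{vt}q(t)\,dt$, where $q$ is a convolution of positive functions. Since $D(0)=1$, it is a probability density. Define

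$$U(v)=\begin{cases}D(v)\displaystyle\int_0^\infty(e^{vt}-1)\,q(t)\,dt,&{\rm Re}\,v<\ell,\\[8pt]1-D(v)+D(v)\displaystyle\int_{-\infty}^0(1-e^{vt})\,q(t)\,dt,&{\rm Re}\,v>\ell-2 .\end{cases}$$

The two expressions agree in the strip, so $U$ is entire. Using the first for ${\rm Re}\,v\le0$ and the second for ${\rm Re}\,v\ge0$ gives $|U|\le1+3|D|$. Hence $U$ has exponential type at most $2\pi$.

On the real line, the same expressions give $-D\le U\le0$ for $v\le0$, and $1-D\le U\le1$ for $v\ge0$. Thus $U_1(y)=U(y-y_1)$ satisfies (6.2).
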